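\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Nonexistence of closed form solutions for plates and Stokes flows in polygonal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The plate equation with polynomial data is studied in a polygon whose sides are clamped or free. Every solution is shown to be either entire or differentially transcendental. In this sense, there is no closed formula for the uniformly loaded clamped plate, for Chladni's free rectangular plate, or for the Stokes flow in the lid-driven cavity. A rectangular plate with Poisson ratio in $(0,1/2)$ has a vibration mode in closed form if and only if two opposite sides are simply supported.
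\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The deflection $u$ of a thin elastic plate under a load $f$ satisfies an equation of the form
\begin{equation}\label{eq}
Lu:=\Delta^2u+a\,\Delta u+b\,u=f
\end{equation}
with constants $a$ and $b$. One has $a=b=0$ for bending, $a=0$, $b<0$ for vibrations, and $a>0$, $b=0$ for buckling. The biharmonic equation also governs the Airy function in plane elasticity and the stream function of a slow viscous flow. The bending moment and the shear force on a straight side are given, up to constant factors, by the operators
\[
{\cal M}=\partial_n^2+\nu\,\partial_\tau^2,\qquad {\cal N}=\partial_n^3+(2-\nu)\,\partial_n\partial_\tau^2 .
\]
Here $n$ and $\tau$ are the normal and the tangent, and $\nu\in[0,1)$ is the Poisson ratio. We study (\ref{eq}) in a polygon ${\cal G}$, each side $\Gamma_j$ of which carries one of the conditions
\begin{itemize}
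\item[(i)] $u=g_j,\quad \partial_nu=h_j$,
\item[(ii)] ${\cal M}u=g_j,\quad {\cal N}u=h_j$.
\end{itemize}
For zero data, (i) describes a clamped side and (ii) a free side. A side on which $u={\cal M}u=0$ is called simply supported.

The modes of a rectangular plate with two opposite simply supported sides are elementary functions. For the clamped and the free rectangle, two centuries of work have produced infinite series and approximation methods, but no finite formula. We show that such a formula does not exist.

We use the customary mathematical meaning of a finite formula. An analytic function of $x,y$ is {\em differentially algebraic} if it generates, together with all its partial derivatives, a field of finite transcendence degree over ${\mathbb C}$. Otherwise it is {\em differentially transcendental}. The first class contains the elementary, Bessel, hypergeometric, elliptic and Painlev\'e functions. It is closed under algebraic operations, differentiation, composition and inversion (see \cite{Ostrowski,Rubel}). By the Schwarz--Christoffel formula, it contains Green's function of the Laplacian in every polygon. It is not closed under infinite summation or under definite integration with parameters, and our results do not exclude representations of these kinds.

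The main theorem states that {\em a bounded solution with polynomial data $f,g_j,h_j$ is either an entire function or differentially transcendental}. The first alternative can be ruled out in the classical problems. In particular, the following functions are differentially transcendental.
\begin{itemize}
\item The deflection of an arbitrary clamped polygon under a uniform, hydrostatic or concentrated load.
\item All vibration and buckling modes of an arbitrary clamped polygon, and the stream functions of all Stokes eigenmodes in it.
\item All modes of positive frequency of a free rectangular plate, if $0<\nu<1$.
\item All modes of positive frequency of a rectangular plate with clamped, free or simply supported sides, if $0<\nu<1/2$ and no two opposite sides are simply supported.
\item The deflection of a uniformly loaded rectangular cantilever plate, if $0<\nu<1/2$.
\item The stream function of the Stokes flow in a rectangular lid-driven cavity.
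\end{itemize}

The history of the biharmonic problem is told by Meleshko \cite{Meleshko}, and the cavity flow is surveyed by Shankar and Deshpande \cite{Shankar}. Chladni's figures of 1787 on the free square plate were computed approximately by Ritz \cite{Ritz} (see also \cite{Gander}). Leissa \cite{Leissa} treats the 21 combinations of classical boundary conditions on a rectangle: six are solved exactly, and the other 15 by Ritz's method. The fourth item above shows that the list of six cannot be extended.

The behavior of solutions at a corner was investigated by Williams \cite{Williams}, Moffatt \cite{Moffatt}, Kondrat'ev \cite{Kondratev}, and Blum and Rannacher \cite{Blum}. The closest negative results known to us are those of Coffman \cite{Coffman} and of Kozlov, Kondrat'ev and Maz'ya \cite{KKM}. They concern the sign changes of solutions near a clamped corner and the absence of zeros of infinite order. Such results do not exclude a closed formula, because each single corner singularity is an elementary function. To our knowledge, differential transcendence had not been proved for any of the functions listed above.

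Our proof rests on two earlier results from other fields. The first is Ostrowski's principle \cite{Ostrowski} that the exponents of a series solving an algebraic differential equation span a finite-dimensional space over ${\mathbb Q}$. The second is a theorem of Mantova and Zannier \cite{Mantova}. It implies that such a space contains only finitely many roots of the characteristic equation of a corner. The analytic part of the paper shows that a solution in which only finitely many of these roots occur at one vertex must be entire.

There are five sections. Section 1 contains the setting, and Section 2 the algebraic tools. The main theorem is proved in Section 3, which ends with examples. Section 4 is devoted to vibrating rectangles, where the free plate needs a separate argument. In Section 5, the result for the cavity is extended to the Navier--Stokes equations, for all but countably many Reynolds numbers on the branch issuing from the Stokes flow.

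\section{Solutions of the boundary value problem}

\subsection{The domain}

Let ${\cal G}\subset{\mathbb R}^2$ be the interior of a simple closed polygonal line with open sides $\Gamma_1,\ldots,\Gamma_N$. All angles lie in $(0,2\pi)$ and differ from $\pi$. In order to include concentrated loads, we fix a compact, possibly empty, set $K\subset{\cal G}$ such that ${\cal G}'={\cal G}\setminus K$ is connected.

Given a side $\Gamma$ with end points $O$ and $O'$, we choose Cartesian coordinates in which $O=(0,0)$, $O'=(l,0)$, $l>0$, and ${\cal G}$ adjoins $\Gamma$ from above. In polar coordinates, ${\cal G}$ coincides near $O$ with an angle $0<\varphi<\theta$.

\subsection{Formulation of the problem}

The data $f,g_j,h_j$ are always polynomials. By a {\em solution} we mean a function $u$ which
\begin{itemize}
\item is smooth in ${\cal G}'$ up to the open sides and bounded near the vertices,
\item satisfies (\ref{eq}) in ${\cal G}'$ and one of the conditions (i), (ii) on each side.
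\end{itemize}
Both boundary conditions are elliptic. Hence variational solutions from $W^{2,2}({\cal G})$ are solutions in this sense. Moreover, every solution is real-analytic in ${\cal G}'$ up to the open sides (see \cite{Hormander}). We call a solution {\em entire} if it is the restriction to ${\cal G}'$ of an entire function on ${\mathbb C}^2$.

The {\em edge function} of $u$ on $\Gamma$ is
\[
m(x)=\partial_y^2u(x,0)\ \mbox{ if $\Gamma$ carries (i)},\qquad m(x)=u(x,0)\ \mbox{ if $\Gamma$ carries (ii)}.
\]
The {\em model problem} at $O$ is the equation $\Delta^2u=0$ in the infinite angle $0<\varphi<\theta$, with the homogeneous conditions of the two sides meeting at $O$.

\subsection{Asymptotics near a vertex}

A set $E\subset{\mathbb C}$ is called {\em admissible} if every half-plane $\re\mu\le c$ contains only finitely many of its points. By local elliptic estimates, a solution satisfies $\partial^\alpha u=O(r^{-|\alpha|})$ near $O$. Therefore Kondrat'ev's theorem applies (see \cite{Kondratev} or \cite[Ch.~6]{KMR}). We need it in the following form.

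\begin{Th}\label{kon}
For every solution $u$ there are an admissible set $E$ and nonzero functions $u_\mu=r^\mu P_\mu(\log r,\varphi)$, $\mu\in E$, such that
\[
\partial^\alpha\Big(u-\sum_{\re\mu\le c}u_\mu\Big)=o\big(r^{c-|\alpha|}\big)\quad\mbox{as }r\to0
\]
for all real $c$ and all multi-indices $\alpha$. Here $P_\mu(t,\varphi)$ is a polynomial in $t$ with coefficients from $C^\infty[0,\theta]$.
\end{Th}

The elements of $E$ are the {\em exponents} of $u$ at $O$. We put $u_\mu=0$ for $\mu\notin E$. The expansion is unique, because a nonzero finite sum of terms $r^\mu\log^kr$ with $\re\mu\le c$ is never $o(r^c)$. Hence it satisfies the boundary value problem formally. For all $\mu$ outside a finite set of integers, $u_\mu$ therefore satisfies the homogeneous boundary conditions and the equation
\begin{equation}\label{rec}
\Delta^2u_\mu=-a\,\Delta u_{\mu-2}-b\,u_{\mu-4}.
\end{equation}

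\section{Power-logarithmic series}

\subsection{Series satisfying an algebraic differential equation}

Let ${\cal R}$ be the ring of formal series $\sum_{\mu\in E}x^\mu p_\mu(\log x)$, where $E$ is admissible and the $p_\mu$ are polynomials. It contains the field ${\mathbb C}((x))$ of formal Laurent series and carries the derivation $D=x\,d/dx$. The exponents of a series are the numbers $\mu$ with $p_\mu\ne0$.

We order ${\mathbb C}$ first by real and then by imaginary parts. The monomials $x^\mu\log^kx$ are ordered by increasing $\mu$ and, for equal $\mu$, by decreasing $k$. Every nonzero series has a first term, and the first term of a product is the product of the first terms.

The next lemma is a variant of Ostrowski's theorem. For series without logarithms, see also \cite{Grigoriev,Gontsov} and, for the bound in terms of the order, \cite{Cano}. We give a proof, since we need complex exponents and logarithms simultaneously.

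\begin{Le}\label{ost}
Let $m\in{\cal R}$ satisfy $\Pi(m,Dm,\ldots,D^nm)=0$, where $\Pi(Y_0,\ldots,Y_n)$ is a nonzero polynomial over ${\mathbb C}((x))$. Then the number $1$ and the exponents of $m$ span a space of dimension at most $n+1$ over ${\mathbb Q}$.
\end{Le}

P r o o f. Choose $\Pi$ of least total degree. This degree is positive, and the series $c_j=(\partial\Pi/\partial Y_j)(m,\ldots,D^nm)$ are not all zero.

Let $\chi:{\mathbb C}\to{\mathbb C}$ be ${\mathbb Q}$-linear with $\chi(1)=0$. The operator
\[
\delta_\chi\sum x^\mu p_\mu(\log x)=\sum\chi(\mu)\,x^\mu p_\mu(\log x)
\]
is a derivation of ${\cal R}$. It commutes with $D$ and vanishes on ${\mathbb C}((x))$. Applying it to the equation for $m$, we find that $v=\delta_\chi m$ satisfies
\begin{equation}\label{lin}
\sum_{j=0}^nc_j\,D^jv=0.
\end{equation}
Let $x^\gamma\log^kx$ be the first monomial occurring in any of the $c_j$, and let $\gamma_j$ be its coefficient in $c_j$. Suppose that a solution $v$ of (\ref{lin}) begins with $x^\mu\log^qx$. Then the coefficient of $x^{\gamma+\mu}\log^{k+q}x$ in (\ref{lin}) gives $\sum_j\gamma_j\mu^j=0$. This leaves at most $n$ values of $\mu$.

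Now let $\mu$ be an exponent of $m$ which is not in the ${\mathbb Q}$-span of $1$ and the finitely many preceding exponents. We can choose $\chi$ which vanishes on this span and satisfies $\chi(\mu)=1$. Then $\mu$ is the first exponent of $\delta_\chi m$. Thus there are at most $n$ such exponents. \hfill$\Box$

\subsection{Zeros of exponential polynomials}

The following result is Theorem 1.3 of \cite{Mantova}. Its unconditional proof, which uses Baker's theorem on logarithms, is completed in the appendix to that paper by Mantova and Zannier.

\begin{Th}\label{MZ}
Let $p\in{\mathbb C}[z,w]$ be an irreducible polynomial depending on both variables. Then the equation $p(z,e^z)=0$ has only finitely many solutions in any finite-dimensional ${\mathbb Q}$-subspace of ${\mathbb C}$.
\end{Th}

\begin{Co}\label{zeros}
If $A,B,\theta\ne0$, then $A\cos2\theta\lambda+B\lambda^2+C$ has only finitely many zeros $\lambda$ in any finite-dimensional ${\mathbb Q}$-subspace of ${\mathbb C}$.
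\end{Co}

P r o o f. For $z=2i\theta\lambda$, the equation reads $p(z,e^z)=0$ with
\[
p(z,w)=\frac A2\,(w^2+1)+Cw-\frac{B}{4\theta^2}\,z^2w .
\]
A factor of $p$ depending only on $z$ divides $A/2$. A factor depending only on $w$ divides both $w$ and $\frac A2(w^2+1)+Cw$. In either case it is constant. Thus Theorem \ref{MZ} applies to each irreducible factor of $p$. \hfill$\Box$

\section{Differential transcendence of solutions}

\subsection{The operator pencil at a vertex}

For $u=r^{\lambda+1}F(\varphi)$, we have
\[
\Delta u=r^{\lambda-1}H,\quad \Delta^2u=r^{\lambda-3}\big(H''+(\lambda-1)^2H\big),\quad\mbox{where }H=F''+(\lambda+1)^2F.
\]
Let ${\mathfrak A}(\lambda):C^4[0,\theta]\to C[0,\theta]\times{\mathbb C}^4$ be the operator which assigns to $F$ the values at $r=1$ of $\Delta^2u$ and of the four boundary expressions. Put
\[
\kappa=\frac{3+\nu}{1-\nu}.
\]
With the sides $\varphi=0$ and $\varphi=\theta$ we associate numbers $k_0$ and $k_1$, equal to $1$ for condition (i) and to $-\kappa$ for condition (ii). We define
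\[
d(\lambda)=k_0^2+k_1^2-2k_0k_1\cos2\theta\lambda-4\lambda^2\sin^2\theta .
\]
The equation $d(\lambda)=0$ is Williams' characteristic equation \cite{Williams}. We derive it in a form which is suitable for estimates.

Let $\lambda\ne0,\pm1$. For $\xi\in{\mathbb C}^2$, put
\[
W_\xi(\varphi)=\frac{\xi_1-\lambda\xi_2}{\lambda+1}\,e^{i(\lambda+1)\varphi}+\xi_2\,e^{i(\lambda-1)\varphi}.
\]
The function $u=r^{\lambda+1}F$ is biharmonic exactly when $F=W_\xi(\varphi)+W_\eta(-\varphi)$ for some $\xi,\eta\in{\mathbb C}^2$. In this case $\Delta u=4\lambda(\xi_2z^{\lambda-1}+\eta_2\bar z^{\lambda-1})$, where $z=x+iy$. On the ray $\varphi=0$, we have
\[
\partial_zu=(\xi_1+\eta_2)\,x^\lambda,\qquad \partial_{\bar z}u=(\eta_1+\xi_2)\,x^\lambda .
\]
On this ray, ${\cal M}=\Delta-(1-\nu)\partial_x^2$ and, up to sign, ${\cal N}=\partial_y(\Delta+(1-\nu)\partial_x^2)$. Since $(1-\nu)(1+\kappa)=4$, we obtain
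\begin{align*}
{\cal M}u&=-(1-\nu)\lambda\,\big((\xi_1-\kappa\eta_2)+(\eta_1-\kappa\xi_2)\big)\,x^{\lambda-1},\\
{\cal N}u&=i(1-\nu)\lambda(\lambda-1)\,\big((\xi_1-\kappa\eta_2)-(\eta_1-\kappa\xi_2)\big)\,x^{\lambda-2}.
\end{align*}
In both cases (i) and (ii), the homogeneous conditions on $\varphi=0$ are thus equivalent to
\begin{equation}\label{refl}
\xi=J_0\eta,\qquad\mbox{where }J_j=\begin{pmatrix}0&-k_j\\-1/k_j&0\end{pmatrix}.
\end{equation}
Furthermore, $W_\xi(\varphi+\theta)=W_{T\xi}(\varphi)$ with
\[
T=w\begin{pmatrix}e^{i\theta}&-2i\lambda\sin\theta\\0&e^{-i\theta}\end{pmatrix},\qquad w=e^{i\lambda\theta}.
\]
Write $F=W_\xi(\varphi)+W_\zeta(\theta-\varphi)$, so that $\eta=T\zeta$. By (\ref{refl}) and the reflection $\varphi\mapsto\theta-\varphi$, the conditions on both sides take the form
\begin{equation}\label{S}
S\begin{pmatrix}\xi\\ \zeta\end{pmatrix}=0,\qquad S=\begin{pmatrix}I&-J_0T\\-J_1T&I\end{pmatrix}.
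\end{equation}
Here
\begin{equation}\label{JT}
J_jT=w\begin{pmatrix}0&-k_je^{-i\theta}\\-e^{i\theta}/k_j&2i\lambda\sin\theta/k_j\end{pmatrix},
\end{equation}
and consequently
\begin{equation}\label{det}
\det S=1-{\rm tr}\,(J_0TJ_1T)+w^4=-\frac{w^2}{k_0k_1}\,d(\lambda).
\end{equation}

\begin{Le}\label{eig}
Let $u=r^{\lambda+1}F(\varphi)$, $\lambda\ne0,\pm1$, be a nonzero solution of the model problem. Then $d(\lambda)=0$. If the edge function of $u$ on $\varphi=0$ vanishes, then also
\begin{equation}\label{quad}
4\lambda(\lambda-k_0)\sin^2\theta=k_1^2-k_0^2.
\end{equation}
\end{Le}

P r o o f. The first assertion follows from (\ref{det}). The edge function equals
\[
4\lambda(\xi_2+\eta_2)\,x^{\lambda-1}\ \mbox{ in case (i)},\qquad \frac{1+\kappa}{\lambda+1}\,(\xi_2+\eta_2)\,x^{\lambda+1}\ \mbox{ in case (ii)}.
\]
If it vanishes, then (\ref{refl}) yields $\xi=-\eta=(k_0,1)$ up to a nonzero factor. The condition $T^{-1}\eta=J_1T\xi$ on the second side becomes
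\[
k_0e^{-i\theta}+2i\lambda\sin\theta=k_1w^2e^{-i\theta},\qquad k_0e^{i\theta}-2i\lambda\sin\theta=k_1w^{-2}e^{i\theta}.
\]
The product of these equations is (\ref{quad}). \hfill$\Box$

\begin{Le}\label{nopol}
Suppose that either both sides carry condition {\em (i)}, or the sides carry different conditions, $\theta=\pi/2$ and $0<\nu<1/2$. Then no nonzero homogeneous polynomial solves the model problem.
\end{Le}

P r o o f. In the first case, such a polynomial is divisible by the squares of two independent linear forms. Its degree $\lambda+1$ is therefore at least four. However, $d(\lambda)=4(\sin^2\lambda\theta-\lambda^2\sin^2\theta)<0$ for integers $\lambda\ge2$.

In the second case, $3<\kappa<7$. Hence $d(\lambda)=(\kappa+(-1)^\lambda)^2-4\lambda^2\ne0$ for integers $\lambda\ge2$. A polynomial of degree at most two which is clamped on $y=0$ equals $cy^2$, and ${\cal M}(cy^2)=2\nu c$ on $x=0$. Thus $c=0$. \hfill$\Box$

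\subsection{Estimates for the inverse of the pencil}

\begin{Le}\label{res}
Consider the equation ${\mathfrak A}(\lambda)F=(g,0)$, and put $H=F''+(\lambda+1)^2F$.

{\em 1)} There are numbers $\sigma_j\to+\infty$ and a constant $c$ such that, on all lines $\re\lambda=\sigma_j$, the equation is uniquely solvable and
\[
\max|F|+\max|H|\le c\,\|g\|_{L_1(0,\theta)}.
\]

{\em 2)} In any strip $|\im\lambda|\le h$, the equation is uniquely solvable for large $\re\lambda$, and
\[
\max|F|+\max|H|\le c_h\,|\lambda|^{-1}\|g\|_{L_1(0,\theta)}.
\]
\end{Le}

P r o o f. Let $\sigma_j$ run through the sufficiently large solutions of $k_0k_1\cos2\theta\sigma=|k_0k_1|$. For $\lambda=\sigma_j+is$, we have
\[
-\re d(\lambda)=2|k_0k_1|\cosh2\theta s+4(\sigma_j^2-s^2)\sin^2\theta-k_0^2-k_1^2 .
\]
Consequently,
\begin{equation}\label{low}
|d(\lambda)|\ge c\,\big(e^{2\theta|\im\lambda|}+|\lambda|^2\big).
\end{equation}
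The same inequality obviously holds in a horizontal strip for large $\re\lambda$.

By complex conjugation, we may assume that $\im\lambda\ge0$. Then $|w|\le1$. Put $\rho=1+|\lambda w|$. By (\ref{det}) and (\ref{low}), $|\det S|\ge c\rho^2$. This proves uniqueness. For existence, we define on the whole real axis
\[
I_\gamma(\varphi)=\frac1{2i\gamma}\int_0^\theta e^{i\gamma|\varphi-\psi|}g(\psi)\,d\psi,\qquad F_0=\frac{I_{\lambda-1}-I_{\lambda+1}}{4\lambda}.
\]
Then $F_0''+(\lambda+1)^2F_0=I_{\lambda-1}$. Hence $F_0\in C^3({\mathbb R})$, and $F_0$ solves the differential equation on $[0,\theta]$.

Let $\|g\|_{L_1}=1$. We have $F_0=W_\eta(-\varphi)$ for $\varphi\le0$ and $F_0=W_{\eta'}(\varphi-\theta)$ for $\varphi\ge\theta$, where $|\eta|+|\eta'|\le c/|\lambda|$. The boundary conditions involve at most three derivatives. They are therefore satisfied by
\[
F=F_0+W_\xi(\varphi)+W_\zeta(\theta-\varphi)\qquad\mbox{if}\quad S\begin{pmatrix}\xi\\ \zeta\end{pmatrix}=\begin{pmatrix}J_0\eta\\ J_1\eta'\end{pmatrix}.
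\]
According to (\ref{JT}), all entries of $S$ are bounded except for two of size $O(\rho)$. One of these lies in the column of $\xi_2$ and the other in the column of $\zeta_2$. Cramer's rule gives
\[
|\xi_1|+|\zeta_1|\le\frac c{|\lambda|},\qquad |\xi_2|+|\zeta_2|\le\frac c{\rho|\lambda|}.
\]
Thus $|F|\le c/|\lambda|$ on $[0,\theta]$. Since $\rho\le2|\lambda|$ and
\[
H=I_{\lambda-1}+4\lambda\big(\xi_2e^{i(\lambda-1)\varphi}+\zeta_2e^{i(\lambda-1)(\theta-\varphi)}\big),
\]
we get $|F|+|H|\le c/\rho$. It remains to note that $\rho\ge1$ always, and that $\rho\ge e^{-\theta h}|\lambda|$ in the strip. \hfill$\Box$

\subsection{Solutions with finitely many classes of exponents}

We first exclude zeros of infinite order. For the Dirichlet problem, results of this type are contained in \cite{KKM}. The use of estimates on a sequence of lines goes back to Agmon and Nirenberg \cite{Agmon}.

\begin{Le}\label{flat}
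Let $v$ be smooth up to the sides near $O$ and satisfy $Lv=0$ with the homogeneous boundary conditions. If all derivatives of $v$ are $O(r^q)$ for every $q$, then $v=0$ near $O$.
\end{Le}

P r o o f. For small $\varepsilon$, there is a smooth function $\tilde v$ in the infinite angle which satisfies the homogeneous boundary conditions, equals $v$ for $r\le\varepsilon/2$, and vanishes for $r\ge\varepsilon$. To obtain it, multiply $v$ by a cut-off function and correct the boundary values by a function supported in $\varepsilon/2<r<\varepsilon$. The correction is possible because the normal derivatives of a smooth function can be prescribed independently.

Let $\|\cdot\|_j$ be the $L_2$ norm for the measure $r^{-2\sigma_j-3}\,dr\,d\varphi$. We apply the Mellin transform $\int_0^\infty r^{-\lambda-2}\,\tilde v\,dr$. Part 1) of Lemma \ref{res} and Parseval's equality on $\re\lambda=\sigma_j$ give
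\begin{align*}
\|\tilde v\|_j+\|r^2\Delta\tilde v\|_j&\le c\,\|r^4\Delta^2\tilde v\|_j\\
&\le c\,\big(\|r^4L\tilde v\|_j+|a|\varepsilon^2\|r^2\Delta\tilde v\|_j+|b|\varepsilon^4\|\tilde v\|_j\big).
\end{align*}
All these norms are finite, and $c$ is independent of $j$ and $\varepsilon$. Fix $\varepsilon$ so small that the last two terms can be absorbed. The support of $L\tilde v$ lies in $\varepsilon/2\le r\le\varepsilon$. Hence $\|\tilde v\|_j\le C(\varepsilon/2)^{-\sigma_j}$. Letting $j\to\infty$, we obtain $v=0$ for $r<\varepsilon/2$. \hfill$\Box$

\begin{Le}\label{ent}
If the exponents of a solution $u$ at one vertex lie in finitely many classes modulo ${\mathbb Z}$, then $u$ is entire.
\end{Le}

P r o o f. 1) We show that the expansion at this vertex $O$ converges in the whole infinite angle. Put $t=\log r$ and $\Delta u_\mu=r^{\mu-2}Q_\mu(t,\varphi)$. Fix a class, and let $\mu=\mu_0+n$, where $n$ is a large integer. By (\ref{rec}),
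\[
{\mathfrak A}(\mu-1+\partial_t)\,P_\mu=(G_\mu,0),\qquad G_\mu=-aQ_{\mu-2}-bP_{\mu-4}.
\]
Let ${\cal F}(\lambda)$ and ${\cal H}(\lambda)$ denote the operators $g\mapsto F$ and $g\mapsto H$ from part 2) of Lemma \ref{res}. They are holomorphic in $\lambda$. Since ${\mathfrak A}(\mu-1)$ is injective, the last equation has only one solution which is a polynomial in $t$. Therefore,
\[
P_\mu=\sum_{j\ge0}\frac1{j!}\,{\cal F}^{(j)}(\mu-1)\,\partial_t^jG_\mu,\qquad Q_\mu=\sum_{j\ge0}\frac1{j!}\,{\cal H}^{(j)}(\mu-1)\,\partial_t^jG_\mu .
\]
In particular, the degrees in $t$ remain bounded as $n\to\infty$.

Let $e_n$ be the sum of the maximum norms of all coefficients of $P_\mu$ and $Q_\mu$. Lemma \ref{res} and Cauchy's inequalities give
\[
e_n\le\frac cn\,(e_{n-2}+e_{n-4})
\]
for large $n$. Hence $e_n^{1/n}\to0$. The derivatives of any fixed order in $\varphi$ decay in the same way. For even orders, this follows from the identities
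\[
\partial_\varphi^2P_\mu=Q_\mu-(\mu+\partial_t)^2P_\mu,\qquad \partial_\varphi^2Q_\mu=G_\mu-(\mu-2+\partial_t)^2Q_\mu,
\]
and for odd orders it follows by interpolation.

Thus $U=\sum u_\mu$ converges with all derivatives for $r>0$, $0\le\varphi\le\theta$. The function $U$ solves the boundary value problem near $O$ and has the same asymptotic expansion as $u$. By Lemma \ref{flat}, $u=U$ near $O$.

2) Each of the functions $\partial_y^jU(x,0)$, $j\le3$, is a finite sum of entire functions multiplied by factors $x^\mu\log^kx$. It is therefore analytic for all $x>0$, and it coincides with $\partial_y^ju(x,0)$ on the whole side $\Gamma$.

By the Cauchy--Kovalevskaya theorem, equation (\ref{eq}) has an analytic solution with these Cauchy data in a disc centered at the other end point $O'$. At the points of $\Gamma$ in this disc, it has the same Taylor series as $u$. Hence it coincides with $u$ in the intersection of ${\cal G}$ with a small disc. In other words, $u$ extends analytically to a neighborhood of $O'$.

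3) We now take $O'$ as the origin. The expansion of $u$ there is a Taylor series $\sum u_n$ with $u_n=x^np_n(y/x)$, where $p_n$ is a polynomial of degree at most $n$. Part 1) applies at $O'$. It shows that $(\max|p_n|)^{1/n}\to0$, where the maximum is taken over a fixed interval $[0,\delta]$. The coefficients of $p_n$ are bounded by $C^n\max|p_n|$, with $C$ depending only on $\delta$. Consequently, the Taylor series converges on ${\mathbb C}^2$. Its sum equals $u$ on the connected set ${\cal G}'$. \hfill$\Box$

\subsection{The main theorem}

\begin{Th}\label{main}
Let $u$ be a solution which is not entire. Let $\Gamma$ be any side, and let $m$ be the edge function of $u$ on $\Gamma$. Then the following assertions hold.

{\em 1)} The function $m$ satisfies no equation $\Pi(m,m',\ldots,m^{(n)})=0$, where $\Pi$ is a nonzero polynomial with coefficients analytic on the closed segment $\overline\Gamma$.

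{\em 2)} On no open subset of ${\cal G}'$ does $u$ satisfy an equation
\begin{equation}\label{ade}
\Pi(x,y,u,\partial_xu,\ldots,\partial_x^nu)=0
\end{equation}
with a nonzero polynomial $\Pi$. In particular, $u$ is differentially transcendental.
\end{Th}

P r o o f. 1) By Lemma \ref{ent}, the exponents of $u$ at $O$ occupy infinitely many classes modulo ${\mathbb Z}$. In each class other than ${\mathbb Z}$, take the exponent $\mu=\lambda+1$ with least real part. The right-hand side of (\ref{rec}) vanishes for this $\mu$. Let $F$ be the coefficient of the highest power of $\log r$ in $P_\mu$. Then $r^{\lambda+1}F$ is a nonzero solution of the model problem.

By Lemma \ref{eig}, $d(\lambda)=0$. By the same lemma, the edge function of $r^{\lambda+1}F$ is nonzero, except for at most two values of $\lambda$. Apart from these values, $\lambda-1$ or $\lambda+1$ is thus an exponent of the asymptotic series $\hat m\in{\cal R}$ of $m$. The ${\mathbb Q}$-span of $1$ and the exponents of $\hat m$ therefore contains infinitely many zeros of $d$. By Corollary \ref{zeros}, it has infinite dimension.

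Suppose that $m$ satisfies an equation of the stated form. Passing to asymptotic series respects sums, products and derivatives. Hence $\hat m$ satisfies a nontrivial algebraic differential equation over ${\mathbb C}((x))$. This equation can be written in terms of $D$, which contradicts Lemma \ref{ost}.

2) By analyticity, (\ref{ade}) would hold in ${\cal G}'$ up to $\Gamma$. If $\Gamma$ carries condition (ii), we divide $\Pi$ by the greatest possible power of $y$ and put $y=0$. This gives a nontrivial equation for $m$, contrary to 1).

If $\Gamma$ carries condition (i), then $u=q_0(x)+yq_1(x)+\frac12y^2v$ near $\Gamma$. Here $q_0,q_1$ are polynomials, $v$ is analytic, and $v(x,0)=m(x)$. This substitution is invertible over ${\mathbb C}(x,y)$. It therefore turns (\ref{ade}) into a nontrivial equation of the same form for $v$, and we conclude as before. \hfill$\Box$

\begin{Co}\label{static}
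If $a=b=0$, then every solution is either a polynomial or differentially transcendental.
\end{Co}

P r o o f. Let $u$ be entire. By (\ref{rec}), its homogeneous Taylor terms of large degree at a vertex solve the model problem. Since $d(\lambda)\ne0$ for large real $\lambda$, these terms vanish. \hfill$\Box$

\begin{Co}\label{hom}
Let $f=0$. Suppose that some vertex satisfies the assumption of Lemma {\em \ref{nopol}} and that the boundary data vanish on the two adjoining sides. Then no nonzero solution is entire. Thus every nonzero solution is differentially transcendental.
\end{Co}

P r o o f. The lowest Taylor term of an entire solution at this vertex would solve the model problem. \hfill$\Box$

\subsection{Necessity of the assumptions}

The entire alternative in Theorem \ref{main} does occur, since every polynomial is a solution for suitable data. It also occurs for eigenfunctions. If $\nu=0$, the modes $X(x)$ of a free or cantilever beam are modes of the corresponding rectangular plate. Hence the condition $\nu>0$ cannot be dropped in Corollary \ref{hom} or in Section 4.

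The corners are essential for the examples below. The modes of a clamped disc are expressed by Bessel functions, and its Green's function is elementary.

\subsection{Examples}

{\em The clamped plate under a distributed load.} Let ${\cal G}$ be an arbitrary polygon, let $f\ne0$ have degree at most one, and let $u\in W_0^{2,2}({\cal G})$ solve $\Delta^2u=f$. If $u$ were a polynomial, it would be divisible by the squares of at least three pairwise nonproportional linear functions. Its degree would then be at least six. Its highest Taylor term at a vertex would solve the model problem, contrary to Lemma \ref{nopol}. By Corollary \ref{static}, $u$ is differentially transcendental.

\medskip
{\em Green's function.} Let $u$ be Green's function of a clamped polygon with a fixed pole, and let $K$ consist of this pole. By Corollary \ref{hom}, $u$ is differentially transcendental. Thus Boggio's formula for the disc has no differentially algebraic analogue in any polygon.

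\medskip
{\em Eigenfunctions.} Corollary \ref{hom} applies to every nonzero $u\in W_0^{2,2}({\cal G})$ satisfying $\Delta^2u=\Lambda u$ or $\Delta^2u=-\Lambda\Delta u$. The solutions of the second equation are also the stream functions of the eigenmodes of the Stokes operator with the no-slip condition.

\medskip
{\em The cantilever plate.} Let $\Delta^2u=1$ in a rectangle whose side $y=0$ is clamped and whose other sides are free, and let $0<\nu<1/2$. Suppose that $u$ is a polynomial. By Lemma \ref{nopol}, it is homogeneous of degree four with respect to each end point of the clamped side. Subtracting the two Euler identities, we get $\partial_xu=0$. Hence $u=y^4/24$. But then ${\cal M}u=\nu y^2/2\ne0$ on $x=0$. Consequently, $u$ is differentially transcendental.

\medskip
{\em Plane elasticity.} Let equilibrated tractions, polynomial on each side, act on a polygon. The Airy function of the finite energy solution is biharmonic and has polynomial Dirichlet data on each side. By Corollary \ref{static}, the classical polynomial solutions are the only differentially algebraic ones.

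\medskip
{\em The lid-driven cavity.} Let ${\cal G}$ be a rectangle. The stream function $\psi_0$ of the Stokes flow is biharmonic and vanishes on $\partial{\cal G}$. It satisfies $\partial_n\psi_0=1$ on the lid and $\partial_n\psi_0=0$ on the other sides. It is the sum of a function from $W^{2,2}({\cal G})$ and two cut-off Goodier--Taylor solutions $rF(\varphi)$ at the ends of the lid (see \cite{Shankar} for these solutions). In particular, it is bounded. Corollary \ref{hom} applies at a bottom corner, so $\psi_0$ satisfies both assertions of Theorem \ref{main}.

\section{Vibrations of rectangular plates}

Let ${\cal G}=(0,l)\times(0,l')$. By a {\em mode} we mean an eigenfunction in $L_2({\cal G})$, with a positive eigenvalue, of the form
\[
\int_{\cal G}\big(\nu\,|\Delta u|^2+(1-\nu)\,|\nabla^2u|^2\big)\,dx\,dy .
\]
The form is defined on those $u\in W^{2,2}({\cal G})$ which satisfy $u=\partial_nu=0$ on the clamped sides and $u=0$ on the simply supported sides. After a dilation, we may assume that $\Delta^2u=u$.

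\subsection{The free plate}

At a corner between two free sides, the model problem has the polynomial solutions $1$, $x$ and $y$. Corollary \ref{hom} is therefore not available. We use instead the spectral synthesis theorem of Schwartz \cite{Schwartz}: {\em every closed translation invariant subspace of the space of entire functions of one variable is the closed span of the functions $y^je^{qy}$ which it contains}.

Put $\beta=1-\nu$. We say that a function is {\em free on a line} $x={\rm const}$ if
\begin{equation}\label{free}
(\Delta-\beta\partial_y^2)\,u=0,\qquad (\Delta+\beta\partial_y^2)\,\partial_xu=0
\end{equation}
on the whole line. For horizontal lines, $x$ and $y$ are interchanged.

\begin{Le}\label{synth}
Let $v$ be an entire solution of $\Delta^2v=v$ which is even in $x$ and free on the lines $x=0$ and $x=l$. Then the derivatives of $v$ span a finite-dimensional space.
\end{Le}

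P r o o f. Put $h(y)=v(0,y)$. The Cauchy data of $v$ on $x=0$ are $h,\,0,\,-\nu h'',\,0$. Define
\[
\Phi(x,q)=\frac{1+\beta q^2}2\cosh p_+x+\frac{1-\beta q^2}2\cosh p_-x,\qquad p_\pm^2=\pm1-q^2 .
\]
This function is entire and of exponential type in $q$, locally uniformly in $x$. Therefore $\Phi(x,\partial_y)h$ is a well-defined entire function. It solves the same Cauchy problem as $v$ and hence equals $v$.

The conditions on $x=l$ now read $\Phi_1(\partial_y)h=\Phi_2(\partial_y)h=0$, where
\begin{align*}
\Phi_1(q)&=(1-\beta^2q^4)(\cosh p_+l-\cosh p_-l),\\
\Phi_2(q)&=(1+\beta q^2)^2p_+\sinh p_+l-(1-\beta q^2)^2p_-\sinh p_-l .
\end{align*}
At a common zero with $\beta^2q^4\ne1$, we have $\sinh^2p_+l=\sinh^2p_-l$. It follows that
\[
\sinh p_+l=\sinh p_-l=0\quad\mbox{or}\quad(1+\beta q^2)^4p_+^2=(1-\beta q^2)^4p_-^2 .
\]
In the first case, $p_\pm=i\pi n_\pm/l$ with integers satisfying $n_-^2-n_+^2=2l^2/\pi^2$. There are only finitely many such pairs. The second case is a polynomial equation in $q$, and it is nontrivial because it fails at $q=0$.

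Thus $\Phi_1$ and $\Phi_2$ have finitely many common zeros, counted with multiplicity. By Schwartz's theorem, the common kernel of $\Phi_1(\partial_y)$ and $\Phi_2(\partial_y)$ consists of finite combinations of functions $y^je^{qy}$. Hence $P(\partial_y)v=0$ for some polynomial $P\ne0$. Together with $\Delta^2v=v$, this proves the lemma. \hfill$\Box$

\begin{Le}\label{stair}
Let $0<\nu<1$. If, under the assumptions of Lemma {\em \ref{synth}}, $v$ is odd in $y$ and free on $y=0$, then $v=0$.
\end{Le}

P r o o f. Suppose that $v\ne0$. We decompose $v$ into finitely many nonzero components $v_{s,t}$ belonging to the joint generalized eigenspaces of $\partial_x^2$ and $\partial_y^2$, with eigenvalues $s$ and $t$. Since $\Delta^2v=v$, we have
\[
s+t=\epsilon\in\{1,-1\},\qquad \Delta v_{s,t}=\epsilon\,v_{s,t}.
\]
Each component is even in $x$ and odd in $y$. By uniqueness in the Cauchy problem, neither $\partial_yv_{s,t}(x,0)$ nor $v_{s,t}(0,y)$ vanishes identically. We make two observations.

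(a) Let $v_{s,t}$ be the only component with first index $s$. Then it is obtained from $v$ by applying a polynomial in $\partial_x^2$, so it is free on $y=0$. Thus $(\epsilon+\beta\partial_x^2)\,\partial_yv_{s,t}(x,0)=0$. This gives $s=-\epsilon/\beta$ and
\[
s-t=-\epsilon\,(1+2/\beta).
\]

(b) Let $v_{s,t}$ be the only component with second index $t$. Then it is free on $x=0$ and $x=l$. The first condition (\ref{free}) on $x=0$ gives $t=\epsilon/\beta$. Since $\epsilon+\beta t\ne0$, the second condition gives $\partial_xv_{s,t}(l,y)=0$. The component is therefore even with respect to both lines, and so it is $2l$-periodic in $x$. This forces $s=\epsilon(1-1/\beta)\le0$. As $\beta<1$, we obtain
\[
\epsilon=1,\qquad s-t=1-2/\beta .
\]

The only components which can share an index with $v_{s,t}$ are $v_{s,t-2\epsilon}$ and $v_{s-2\epsilon,t}$. For them, the difference of the indices is $s-t+2\epsilon$ and $s-t-2\epsilon$, respectively.

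Take a component with maximal $\re(s-t)$. If $\epsilon=-1$, then (b) applies and gives a contradiction. Hence $\epsilon=1$, and by (a) the maximum equals $-1-2/\beta$. Now take a component with minimal $\re(s-t)$. If $\epsilon=-1$, then (a) applies, and the minimum equals $1+2/\beta$. If $\epsilon=1$, then (b) applies, and the minimum equals $1-2/\beta$. In both cases the minimum exceeds the maximum, which is impossible. \hfill$\Box$

\begin{Th}\label{chladni}
If $0<\nu<1$, then every mode of a free rectangular plate is differentially transcendental.
\end{Th}

P r o o f. By Theorem \ref{main}, it suffices to show that a mode $u$ cannot be entire. Suppose that it is. Then $u$ is free on the four lines containing the sides. Integration by parts in the variational identity leaves, at each vertex, the value of the test function multiplied by $\pm2\beta\,\partial_x\partial_yu$. Hence $\partial_x\partial_yu=0$ at the vertices. Put
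\[
v(x,y)=u(x,y)-u(x,-y),\qquad v^*(x,y)=v(x,y)-v(-x,y).
\]
The function $v$ is free on $x=0$, $x=l$ and $y=0$. The function $v^*$ is free on both axes and odd in both variables.

Suppose that $v^*\ne0$. Its lowest Taylor term at the origin solves the model problem and vanishes for $y=0$. The degree $\lambda+1$ of this term is at least four, because $\partial_x\partial_yu(0,0)=0$. Equation (\ref{quad}) with $k_0=k_1=-\kappa$ gives $\lambda(\lambda+\kappa)=0$, which is impossible. Hence $v$ is even in $x$, and Lemma \ref{stair} yields $v=0$.

Thus $u$ is even with respect to the line $y=0$. The same argument applies to the other three sides. Therefore $u$ is doubly periodic. Its Fourier series contains only frequencies of length one, so $\Delta u=-u$. The condition ${\cal M}u=0$ becomes $(1+\beta\partial_x^2)\,u(x,0)=0$. But the frequencies of $u(x,0)$ have modulus at most one, and $\beta<1$. Hence $u(x,0)=0$. Since also $\partial_yu(x,0)=0$, we get $u=0$, a contradiction. \hfill$\Box$

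\subsection{Arbitrary classical boundary conditions}

\begin{Th}
Let $0<\nu<1/2$, and let each side of a rectangle be clamped, free or simply supported. If two opposite sides are simply supported, then all modes are elementary functions. Otherwise all modes are differentially transcendental.
\end{Th}

P r o o f. The first assertion is the classical result of Voigt (see \cite{Leissa}). If the sides $x=0$ and $x=l$ are simply supported, each eigenspace is spanned by functions $Y(y)\sin(n\pi x/l)$, where $Y$ solves a linear equation with constant coefficients.

In the other cases, at most two sides are simply supported, and they are adjacent. The odd extension of a mode across such a side belongs to $W^{2,2}$ and is a mode of the doubled rectangle. Indeed, the variational identity holds for odd test functions by assumption, and for even ones by symmetry. After at most two reflections, all sides are clamped or free. If all of them are free, we apply Theorem \ref{chladni}. Otherwise an end point of a clamped side satisfies the assumption of Lemma \ref{nopol}, and we apply Corollary \ref{hom}. \hfill$\Box$

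\section{The cavity flow at positive Reynolds numbers}

At Reynolds number $R$, the stream function of a steady flow satisfies
\begin{equation}\label{NS}
\Delta^2\psi=R\,\Big(\partial_x\partial_y\big(\psi_y^2-\psi_x^2\big)+(\partial_x^2-\partial_y^2)(\psi_x\psi_y)\Big).
\end{equation}
For the rectangular lid-driven cavity, we seek $\psi=\psi_0+v$ with $v\in W_0^{2,2}({\cal G})$. Here $\psi_0\in W^{1,4}({\cal G})$ is the Stokes solution from Section 3.6.

The right-hand side of (\ref{NS}) is a continuous quadratic mapping from $W^{1,4}({\cal G})$ to $W^{-2,2}({\cal G})$. By the implicit function theorem, there is a real-analytic branch of solutions $R\mapsto v_R\in W_0^{2,2}({\cal G})$ with $v_0=0$. Let ${\cal I}\ni0$ be any open interval to which this branch extends analytically, and put $\psi_R=\psi_0+v_R$.

\begin{Th}\label{cavity}
The function $\psi_R$ is differentially transcendental for all $R\in{\cal I}$ outside an at most countable set.
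\end{Th}

P r o o f. The mapping $R\mapsto\psi_R$ is analytic with values in $W^{2,2}_{\rm loc}({\cal G})$. The products of first derivatives are then analytic with values in $W^{1,3/2}_{\rm loc}$. By (\ref{NS}) and interior elliptic estimates, $\psi_R$ is analytic with values in $W^{3,3/2}_{\rm loc}$. Since $W^{k,3/2}_{\rm loc}$ is an algebra for $k\ge2$, the argument can be repeated. It shows that $R\mapsto\psi_R$ is analytic with values in $C^k(B)$, for every $k$ and every closed disc $B\subset{\cal G}$.

Fix a disc $B$ with rational center and radius. Fix also finitely many distinct monomials in $x,y,\psi_R,\partial_x\psi_R,\ldots,\partial_x^n\psi_R$. Their Gram determinant in $L_2(B)$ is analytic in $R$. By part 2) of Theorem \ref{main}, it is nonzero at $R=0$. It therefore has at most countably many zeros in ${\cal I}$.

There are only countably many choices of the disc and the monomials. If $R$ is not a zero of any of the corresponding determinants, then $\psi_R$ satisfies no equation (\ref{ade}) on any open set. \hfill$\Box$

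\begin{Rem}
{\em We do not know whether the exceptional set in Theorem \ref{cavity} is empty. For completely free polygons other than rectangles, Theorem \ref{main} shows that a differentially algebraic mode must be entire, but we have not excluded entire modes.}
\end{Rem}

\end{document}
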